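# Nearby fibres of degenerations: Hodge decompositions in several parameters, Kähler metrics, and invariant cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f:X\to\Delta$ be a semistable degeneration of $m$-dimensional compact complex manifolds, with monodromy logarithm $N$. Following Chen [Ch], consider these conditions.

- **(K₁)** Every stratum of $X_0$ is a $\partial\bar\partial$-manifold.
- **(K₂)** Some $L\in H^2(X_0,\mathbb R)$ restricts to a Kähler class on every component of $X_0$.
- **(MW$_d$)** Steenbrink's weight filtration on $H^d(X_\infty)$ is the monodromy filtration of $N$ centred at $d$.
- **(C$_d$)** Every monodromy-invariant class in $H^d(X_t,\mathbb Q)$ extends to $X$.

A filtration $F$ of $H_{\mathbb C}$ is *pure of weight $d$* if $F^p\oplus\overline{F^{d-p+1}}=H_{\mathbb C}$ for all $p$.

### Previous results

Friedman [Fr] and Li [Li] proved the $\partial\bar\partial$-lemma for Clemens manifolds. Lee [Le] and Sano [Sa] treated further degenerations with $N^2=0$.

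The most general result is Chen's. Under (K₁) and (MW$_d$), $H^d(X_t)$ is pure for small $t\neq0$, and for $d=m$ the signatures of its Hodge components are given by an explicit formula [Ch, Theorems 4.1, 4.3]. Chen deduces the $\partial\bar\partial$-lemma under (K₂) [Ch, Corollary 4.4] and for one-parameter smoothings of nodes [Ch, Theorem 5.6]. His main theorem [Ch, Theorem 1.3] restates the general result with (C$_d$) in place of (MW$_d$). In several parameters, the corresponding purity theorem is known for polarized limits [CK2, Theorem 2.8].

For a projective central fibre with arbitrary singularities, Kerr, Laza and Saito proved Hodge symmetry for the nearby fibres [KLS, Proposition 1]. Bingener proved that fibres near a Kähler space $X_0$ are Kähler if $H^2(X_0,\mathbb R)\to H^2(X_0,\mathcal O)$ is surjective [Bi, Theorem 6.3]. For a normal crossing fibre with dual complex $\Gamma$, this surjectivity fails whenever $H^2(\Gamma,\mathbb R)\ne0$.

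### New results

Let $B$ be a polydisc with coordinates $t_1,\dots,t_n$, and let $B^\circ=\{t_1\cdots t_k\neq0\}$. A proper map $f:X\to B$ is a *monomial degeneration* if, locally along $X_0$, the space $X$ is an open subset of a fibre product over $B$ of hypersurfaces
$$x_0\cdots x_r=t_1^{b_1}\cdots t_k^{b_k},\qquad b_j\ge0 .$$
Pull $f$ back along an arc $s\mapsto(s^{a_1},\dots,s^{a_k},0,\dots,0)$ with all $a_j>0$. An *arc model* is a semistable toroidal modification of such a pull-back. One exists after replacing $a$ by a multiple [KKMS].

We will see that the monodromies on $H^d(X_t)$ are unipotent. Let $N_1,\dots,N_k$ be their logarithms. We call them *admissible* if the following hold.

1. For each $J\subset\{1,\dots,k\}$, all $N\in C_J:=\sum_{j\in J}\mathbb R_{>0}N_j$ have the same monodromy filtration $W^J$ centred at $d$.
2. For $I\subset J$ and $N\in C_J$, all maps $N^\ell:\operatorname{Gr}^{W^J}_{a+\ell}\operatorname{Gr}^{W^I}_a\to\operatorname{Gr}^{W^J}_{a-\ell}\operatorname{Gr}^{W^I}_a$ are isomorphisms.

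This condition is topological and involves no polarization. It is vacuous for $k=1$. It always holds for polarized variations [CK1].

**Theorem A.** *Let $f$ be a monomial degeneration. Suppose that one arc model satisfies (K₁) and (MW$_d$), and that the monodromy on $H^d$ is admissible. Then $H^d(X_t)$ is pure for every $t\in B^\circ$ near $0$.*

*If $d=m$, the signatures of the Hodge components of all these fibres are given by Chen's formula for that arc model. If the hypotheses hold for all $d$, all these fibres are $\partial\bar\partial$-manifolds.*

The case $k=n=1$ gives Chen's theorem. Admissibility cannot be dropped, even if Chen's hypotheses hold along every holomorphic arc (§3.3).

**Corollary A′.** *Let $X_0$ be a compact complex space of dimension $m\ge2$ with only ordinary double points, whose blow-up at these points is a $\partial\bar\partial$-manifold. In any proper flat deformation of $X_0$, over any base, all smooth fibres near $X_0$ are $\partial\bar\partial$-manifolds.*

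Under (K₂) we strengthen Chen's conclusion from the $\partial\bar\partial$-lemma to the existence of a Kähler metric.

**Theorem B.** *If a semistable degeneration $X\to\Delta$ satisfies (K₂), then $X_t$ is Kähler for all small $t\ne0$.*

**Corollary B′.** *Let $X\to\Delta$ be proper and flat, with smooth fibres over $t\neq0$. If $(X_0)_{\rm red}$ is a Kähler space, with arbitrary singularities, then $X_t$ is Kähler for all small $t\ne0$.*

Finally, (MW$_d$) cannot be replaced by the invariant cycle property.

**Theorem C.** *There is a semistable degeneration of fourfolds, with all components of $X_0$ projective, which satisfies (C$_d$) for every $d$ and has no smooth fibre satisfying the $\partial\bar\partial$-lemma. There is also such a degeneration of eightfolds for which $H^8(X_t)$ is not pure.*

Thus both parts of [Ch, Theorem 1.3] are false as stated. The failing step is the implication (1)⇒(2) of [Ch, Theorem 2.7]. Chen's results under (MW$_d$) are unaffected.

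### Results used

**(Q1)** [DGMS] A compact complex manifold is a $\partial\bar\partial$-manifold if and only if its Hodge–de Rham spectral sequence degenerates at $E_1$ and every $H^d$ is pure. In that case, a closed form of pure type which is $d$-exact or $\partial$-exact is $\partial\bar\partial$-exact.

**(Q2)** (Steenbrink; see [PS, Chapter 11] and [Ch, §2].) For a semistable $g:Y\to\Delta$, the sheaf $R^dg_*\Omega^\bullet_{Y/\Delta}(\log Y_0)$ is locally free, and its connection has nilpotent residue. Under (K₁), its fibre at $0$ is a mixed Hodge structure, the sheaves $R^qg_*\Omega^p_{Y/\Delta}(\log Y_0)$ are locally free near $0$, and the Hodge–de Rham spectral sequences degenerate there.

Suppose moreover that there are no triple points. Then $H^d$ has weights in $[d-1,d+1]$. On $H^{d-1}$ of the double locus, $\operatorname{Gr}_{d+1}H^d$ is the kernel of the Gysin map and $\operatorname{Gr}_{d-1}H^d$ is the cokernel of restriction. The map $N$ between them is induced by the identity. Also, $\operatorname{Gr}_{d-1}H^d$ is dual to $\operatorname{Gr}_{2m-d+1}H^{2m-d}$.

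**(Q3)** [GN; PS, §11.3] Condition (K₂) implies (MW$_d$) for all $d$. Consequently the Clemens–Schmid sequence of mixed Hodge structures is exact, and (C$_d$) holds for all $d$.

## 2. Purity in several variables

We adapt the rescaling method of Cattani and Kaplan [CK2]. The $SL_2$-orbit theorem needs a polarization, so we replace it by a splitting due to Deligne [De]. Such splittings are iterated in the theory of Deligne systems [Sc, Ka].

**Lemma 1 (Deligne).** *Let $V$ be a finite-dimensional graded vector space, $N$ an endomorphism of degree $-2$, and $W$ a filtration by graded $N$-stable subspaces. Suppose that $N^\ell$ maps the degree $a+\ell$ part of $\operatorname{Gr}^W_a$ isomorphically onto its degree $a-\ell$ part, for all $a$ and all $\ell\geq 0$.*

*Then $W$ has a graded splitting $V=\bigoplus V(a)$ with the following property. If $A$ has degree $e$, commutes with $N$, and satisfies $AW_a\subset W_{a+e}$ for all $a$, then $AV(a)\subset V(a+e)$.*

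*Proof.* Let $v\in\operatorname{Gr}_a^W$ have degree $a+\ell$, with $N^{\ell+1}v=0$. We claim that $v$ has a unique homogeneous lift $\tilde v\in W_a$ such that
$$N^{\ell+s}\tilde v\in W_{a-s-1}\qquad\text{for all } s\ge1 .$$
If a lift satisfies the conditions before the $s$-th, then $N^{\ell+s}\tilde v\in W_{a-s}$. The map $N^{\ell+s}$ on $\operatorname{Gr}^W_{a-s}$ is an isomorphism from degree $a+\ell$ onto degree $a-\ell-2s$. So the $s$-th condition is achieved by a correction in $W_{a-s}$, unique modulo $W_{a-s-1}$. This correction preserves the earlier conditions, which proves the claim.

Let $V(a)$ be spanned by the vectors $N^i\tilde v$ with $0\le i\le\ell$. Uniqueness gives $A\tilde v=\widetilde{Av}$. ∎

**Lemma 2.** *Let $G=\bigoplus G_w$ be a direct sum of real Hodge structures of weights $w$, with Hodge filtration $F$. Let $N$ be real of type $(-1,-1)$, with $N^\ell:G_{d+\ell}\cong G_{d-\ell}$ for all $\ell\geq0$. Then $e^{iN}F$ is pure of weight $d$.*

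*Proof.* The bigraded space $G_{\mathbb C}$ is a direct sum of strings $\langle v,Nv,\dots,N^\ell v\rangle$, with $v$ of type $(a,b)$ and $a+b=d+\ell$. Identify a string with the polynomials of degree at most $\ell$, so that $v=x^\ell$ and $N=d/dx$.

Then $e^{iN}F^p$ consists of the multiples of $(x+i)^{\ell-a+p}$, and $e^{-iN}\overline{F^{d-p+1}}$ consists of the multiples of $(x-i)^{a-p+1}$. Nonpositive exponents impose no condition. The exponents sum to $\ell+1$, so the two subspaces are complementary. ∎

**Proposition 3.** *Let $N_1,\dots,N_k$ be admissible commuting nilpotent endomorphisms of a real vector space $H$. Let $\Psi$ be a holomorphic family of filtrations of $H_{\mathbb C}$ over $B$, and put*
$$\Phi=\exp\Big(\sum z_jN_j\Big)\Psi(t),\qquad t_j=e^{2\pi iz_j}\quad(j\le k).$$
*Suppose that $\partial_{z_j}\Phi^p\subset\Phi^{p-1}$, and that $(W^{\{1,\dots,k\}},\Psi(0))$ is a mixed Hodge structure. Then $\Phi$ is pure of weight $d$ for all $t\in B^\circ$ near $0$.*

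*Proof.* Put $F=\Psi(0)$. Transversality gives $N_jF^p\subset F^{p-1}$. By continuity from $C_J$, $N_j$ lowers $W^J$ by $2$ when $j\in J$. Hence each $N_j$ has type $(-1,-1)$ for Deligne's bigrading $I^{p,q}$ of the limit, and each $W^J$ consists of mixed Hodge substructures. Let $P$ act as $p$ on $I^{p,q}$.

Suppose that purity fails along a sequence $t\to0$, and put $y_j=\operatorname{Im}z_j$. After passing to a subsequence, there are a partition $\{1,\dots,k\}=J_1\sqcup\dots\sqcup J_r$ and scales $\tau_1,\dots,\tau_r$, with $\tau_{r+1}=1$, such that
$$\tau_l/\tau_{l+1}\to\infty,\qquad y_j/\tau_l\to a_j>0\quad(j\in J_l).$$
Put $I_l=J_1\cup\dots\cup J_l$ and $W^l=W^{I_l}$.

**Step 1: commuting gradings.** We construct gradings $Y_l$ splitting $W^l$. They will commute with each other and with $P$, and satisfy $[Y_l,N_j]=-2N_j$ for $j\in I_l$.

Let $Y_r$ act as $p+q$ on $I^{p,q}$. Given $Y_l$, the filtration $W^{l-1}$ is $Y_l$-graded, because it is the monodromy filtration of a homogeneous operator. By admissibility, Lemma 1 applies to $Y_l$, $\sum_{j\in I_l}N_j$ and $W^{l-1}$. Let $Y_{l-1}$ be the resulting grading. In particular $Y_0=d$.

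The case $e=-2$ of the lemma gives $[Y_{l-1},N_j]=-2N_j$ for $j\in I_{l-1}$. The case $e=0$ gives:

(∗) An operator commuting with $Y_l$ and with all $N_j$, $j\in I_l$, commutes with $Y_{l-1}$.

Applying (∗) to $2P-Y_l$ and to $Y_h-Y_l$ for $h>l$ gives the required commutativity.

**Step 2: rescaling.** Put $g=\prod_{l=1}^r(\tau_l/\tau_{l+1})^{Y_l/2}$. Then $gF=F$.

Let $\hat N_l$ be the part of $\sum_{j\in J_l}a_jN_j$ of $Y_{l-1}$-degree $0$. It commutes with the $N_j$ for $j\in I_{l-1}$, since these are homogeneous. By repeated use of (∗), it commutes with all $Y_h$ for $h<l$.

For $j\in J_l$, the operator $N_j$ has $Y_h$-degree $-2$ when $h\ge l$. It has only components of nonpositive $Y_h$-degree when $h<l$. Therefore
$$\operatorname{Ad}(g)\sum_{j\in J_l}y_jN_j\longrightarrow\hat N_l. \tag{1}$$
In particular the $\hat N_l$ commute.

By admissibility, $(Y_l-Y_{l-1},\hat N_l)$ extends to an $\mathfrak{sl}_2$-triple. These pairs commute for different $l$, so the triples commute too. Summing them shows that $\hat N=\sum\hat N_l$ satisfies the hard Lefschetz condition for $Y_r$, centred at $d$.

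**Step 3: the error term.** Write $\Psi(t)=e^{\Gamma(t)}F$, where $\Gamma$ is holomorphic, has only negative $P$-degrees, and vanishes at $0$. Transversality says that
$$e^{-\Gamma}N_je^{\Gamma}+2\pi i\,t_je^{-\Gamma}\partial_{t_j}e^{\Gamma}$$
has no component of $P$-degree $\le-2$. But $e^{-\Gamma}N_je^\Gamma-N_j$ has only such components. Hence $\Gamma$ commutes with $N_j$ on $\{t_j=0\}$.

Let $t^{(l)}$ be obtained from $t$ by setting the coordinates in $I_l$ to zero. The difference $\Gamma(t^{(l-1)})-\Gamma(t^{(l)})$ is $O(e^{-c\tau_l})$ for some $c>0$. It preserves $W^1,\dots,W^{l-1}$, so $\operatorname{Ad}(g)$ enlarges it by at most a fixed power of $\tau_l$. The remaining term $\Gamma(t^{(r)})$ tends to $0$ and preserves every $W^l$. Hence
$$\operatorname{Ad}(g)\Gamma(t)\to0. \tag{2}$$

**Step 4: real structures.** For $w\in\mathbb Z^r$, let $H(w)$ be the joint eigenspace of $Y_1,\dots,Y_r$. With the product order on $\mathbb Z^r$, put
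$$W_w=\bigcap_lW^l_{w_l},\qquad G_w=W_w\Big/\sum_{w'<w}W_{w'} .$$
Each $G_w$ is a real Hodge structure of weight $w_r$, and $H(w)\to G_{w,\mathbb C}$ is an isomorphism of bigraded spaces. This gives $H_{\mathbb C}=\bigoplus H(w)$ a second real structure. Each $\hat N_l$ is real for it, being induced on $\bigoplus G_w$ by a real operator. By Lemma 2, $e^{i\hat N}F$ is pure for the second real structure.

Choose real sections $G_w\to W_w$. They define an automorphism $u$ of $H_{\mathbb C}$ carrying the second real structure to the original one. Since $u-1$ strictly lowers $w$, we have $gu^{-1}g^{-1}\to1$. By (1) and (2),
$$g\,u^{-1}\exp\Big(-\sum(\operatorname{Re}z_j)N_j\Big)\Phi\longrightarrow e^{i\hat N}F .$$
The operator applied to $\Phi$ here carries the original real structure to the second one. Purity is an open condition, so $\Phi$ is eventually pure. This is a contradiction. ∎

## 3. Monomial degenerations

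### 3.1 Proof of Theorem A

The map $f$ is flat and log smooth. Let $\Omega_f^p$ be its locally free sheaves of relative logarithmic forms. A toroidal modification $\pi$ satisfies $R\pi_*\mathcal O=\mathcal O$, and the sheaves of logarithmic forms on its source are the pull-backs of those on its target. So an arc model has the same logarithmic direct images as the corresponding pull-back of $f$.

Put $h^{p,q}(t)=h^q(X_t,\Omega_f^p|_{X_t})$. By (Q2) for the given arc model, $\sum h^{p,q}(0)$ is the total Betti number of a smooth fibre. For $t\in B^\circ$ near $0$, semicontinuity and Frölicher's inequality then force $h^{p,q}(t)=h^{p,q}(0)$. By semicontinuity again, this holds for all $t$ near $0$.

By Grauert's theorem, the sheaves $R^qf_*\Omega^p_f$ are locally free and commute with base change. The Hodge–de Rham spectral sequence degenerates on $B^\circ$, hence everywhere. Thus $R^df_*\Omega_f^\bullet$ is a vector bundle filtered by subbundles. It carries the logarithmic Gauss–Manin connection, which satisfies Griffiths transversality.

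The residues $R_j$ at $0$ commute. By (Q2) for arbitrary arc models, $\sum a_jR_j$ is nilpotent for all positive integers $a_j$. So every $R_j$ is nilpotent. The monodromy is therefore unipotent, and the bundle is Deligne's canonical extension.

Consequently the period map has the form in Proposition 3, with the appropriate common sign for the $N_j$. The filtration $\Psi(0)$ is the limit Hodge filtration of the given arc model. By (MW$_d$), $(W^{\{1,\dots,k\}},\Psi(0))$ is a mixed Hodge structure. Proposition 3 gives purity, and (Q1) gives the $\partial\bar\partial$-statement.

For $d=m$, the cup product pairs $F^p$ and $F^{m-p+1}$ to zero. So its Hermitian form is nondegenerate on each $H^{p,m-p}(X_t)$. Since $B^\circ$ is connected, the signature is constant. It can therefore be computed on the arc by [Ch, Theorem 4.3]. ∎

### 3.2 Proof of Corollary A′

Near the $i$-th node, the deformation is $\sum x_\alpha^2=\varphi_i$ for a function $\varphi_i$ on the base. Adjoin square roots $\psi_i$ of the $\varphi_i$, discard components on which some $\psi_i$ vanishes identically, and resolve singularities. The new base is proper over the old one and covers the locus of smooth fibres.

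By compactness, it suffices to treat a polydisc on which the $\psi_i$ are monomials and the locus of smooth fibres is $B^\circ$. Units are absorbed by rescaling $x$.

Near each node, replace the family by the pull-back of the blow-up of the cone $\{\sum x_\alpha^2=\psi^2\}$ at its vertex. We obtain a monomial degeneration with local equations $uv=\psi_i$. Its central fibre is the blow-up $\tilde X_0$, with a quadric $E_i$ attached along each exceptional quadric $Q_i$. The minimal arc models insert chains of $\mathbb P^1$-bundles over the $Q_i$. They satisfy (K₁) and have no triple points.

*Admissibility.* By the Picard–Lefschetz formula, the monodromy is trivial unless $d=m$ is odd. In that case, up to a fixed sign, each $N\in C_J$ is
$$N=\sum_i c_i\langle\,\cdot\,,\delta_i\rangle\delta_i .$$
Here the $\delta_i$ are mutually orthogonal vanishing cycles, $c_i\geq0$, and the set of $i$ with $c_i>0$ depends only on $J$. Let $V_J$ be the span of the corresponding $\delta_i$.

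The form $\sum c_i\langle v,\delta_i\rangle^2$ is definite on $H/V_J^\perp$. Hence $W^J_{m-1}=V_J$ and $W^J_m=V_J^\perp$. For the same reason, $N:V_I^\perp/V_J^\perp\to V_J/V_I$ is an isomorphism for $I\subset J$. This is admissibility.

*The condition (MW$_d$).* Projecting the $\mathbb P^1$-bundles to $Q_i$ shows that an element of the Gysin kernel in (Q2) is constant, up to sign, along each chain. The map $H^{d-1}(Q_i)\to H^{d+1}(E_i)$ is injective unless $d=m$ is odd. By (Q2), only that case remains, and then $\operatorname{Gr}_{m+1}H^m$ injects into
$$K=\ker\Big(\bigoplus H^{m-1}_{\rm prim}(Q_i)\to H^{m+1}(\tilde X_0)\Big).$$

Let $M_i$ be the Milnor fibres. By the Gysin sequence, $K$ is the image of $H^m(X_0^{\rm reg})$ in $\bigoplus H^m(\partial M_i)\cong\bigoplus H^m(M_i)$. By Mayer–Vietoris, this is also the image of $H^m(X_t)$. So $\dim K=\dim\operatorname{span}(\delta_i)=\operatorname{rank}N$.

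Thus $N:\operatorname{Gr}_{m+1}\to\operatorname{Gr}_{m-1}$ is injective, and it is bijective by duality. Theorem A now applies. ∎

### 3.3 Arcs do not suffice

**Proposition 4.** *There is a monomial degeneration over $\Delta^2$ with the following properties. Along every holomorphic arc through $0$ meeting $B^\circ$, it has a semistable model, after base change, satisfying (K₁) and all (MW$_d$). Yet smooth fibres violating the $\partial\bar\partial$-lemma occur arbitrarily near $0$.*

*Proof.* Take four disjoint coordinate discs on $\mathbb P^1$, with coordinates $x_1,x_1',x_2,x_2'$. Plumbing by $x_jx_j'=t_j$ gives a family of genus two curves $C_t$. The fundamental group of its total space is free on two loops.

Let $A$ be the square of an elliptic curve, and let $S=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ act on $A$. Let $X$ be the flat $A$-bundle over the total space with holonomies $S^2$ and $S$.

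The matrix $S$ has eigenvalues $\phi=(1+\sqrt5)/2$ and $-\phi^{-1}$. So the local system $H^*(A,\mathbb C)$ is a sum of characters
$$\chi=(\chi_1,\chi_2)=(\lambda^2,\lambda),\qquad \lambda\in\{\pm1,\ \pm\phi,\ \pm\phi^{-1},\ \phi^{2},\ \phi^{-2}\}.$$
Put $\delta(\lambda)=2-\lambda-\lambda^{-1}$. For $\lambda\ne1$, the pair $(\delta(\chi_1),\delta(\chi_2))$ is one of
$$(0,4),\qquad(-1,\,2\pm\sqrt5),\qquad(-5,-1).\tag{3}$$

*Arcs.* Let $t_j$ vanish to order $a_j$ along an arc. After base change, $a_j\ge2$. The minimal resolution has components $\mathbb P^1\times A$. Its dual graph $\Gamma$ consists of two loops, of lengths $a_1$ and $a_2$, joined at a vertex.

By (Q2), we must show that identifying chains with cochains gives an isomorphism $H_1(\Gamma,\chi)\to H^1(\Gamma,\chi)$. The two sides have equal dimension, and the kernel consists of the coboundaries of harmonic sections.

A harmonic section is affine along each loop, so it is determined by its value $u_0$ at the common vertex. If $\lambda=1$, it is constant. Otherwise, harmonicity at that vertex reads
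$$u_0\big(\delta(\chi_1)/a_1+\delta(\chi_2)/a_2\big)=0,$$
and (3) forces $u_0=0$. This proves (MW$_d$) for all $d$.

*Bad fibres.* Let $\beta\ne0$ be a holomorphic $1$-form on $A$ with eigenvalue $-\phi^{-1}$. Choose $\chi$ so that $u\beta$ is single-valued for sections $u$ of $\chi$. Such sections satisfy $u(x'_j)=\chi_ju(x_j)$ across the necks. The corresponding pair in (3) is $(-1,2+\sqrt5)$.

A section of $\omega_{C_0}\otimes\chi$ has residues $r_j$ at $x_j=0$ and $-\chi_jr_j$ at $x_j'=0$, subject only to $\sum(1-\chi_j)r_j=0$. So $h^0=1$, and $h^1=0$ by Riemann–Roch. A nonzero section therefore extends holomorphically to sections $\omega_t$. Their periods around the necks satisfy the same relation. We may thus normalize these periods to be $2\pi ir_j$, with $(r_1,r_2)=(1-\chi_2,\chi_1-1)$.

Then $\operatorname{Re}\omega_t=du$ on the unglued surface, with $u$ normalized at a fixed point. On the $j$-th neck,
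$$\omega_t=\big(r_j+O(|x_j|+|x_j'|)\big)\,dx_j/x_j .$$
With $y_j=-\log|t_j|$, the jump $\kappa_j=\chi_j^{-1}u(x_j')-u(x_j)$ is therefore $r_jy_j+O(1)$. It depends continuously on $t$. Adding a constant to $u$ removes both jumps exactly when
$$0=(1-\chi_2^{-1})\kappa_1-(1-\chi_1^{-1})\kappa_2=(2+\sqrt5)y_1-y_2+O(1).$$
By the intermediate value theorem, this occurs arbitrarily near $t=0$.

For such $t$, $u$ is a harmonic section of $\chi$, and $\partial(u\beta)=\frac12\omega_t\wedge\beta$ is a nonzero closed $(2,0)$-form. Such a form cannot be $\partial\bar\partial$-exact. By (Q1), $X_t$ is not a $\partial\bar\partial$-manifold. ∎

## 4. Kähler metrics

### Proof of Theorem B

Write $E=X_0=\bigcup E_a$, and shrink $\Delta$ so that $H^*(X)=H^*(E)$. Put $d^c=i(\bar\partial-\partial)$ and $y=-\log|t|$. For a real $1$-form $\eta$, put $\eta^c=i(\eta^{0,1}-\eta^{1,0})$.

As in the classical stability theorem, we correct a closed real form so that its $(0,2)$-part vanishes. Real classes on $X$ do not give enough corrections. The missing ones come from forms with one logarithmic pole, divided by $y$.

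**Step 1: two facts from Hodge theory.** Let
$$Z=W_1H^2(E,\mathbb R)=\ker\Big(H^2(E,\mathbb R)\to\bigoplus H^2(E_a,\mathbb R)\Big).$$
The natural map identifies $H^2(E,\mathbb C)/F^1$ with $H^2(E,\mathcal O_E)$. Consider
$$A_0:H^2(X,\mathbb R)\oplus Z\to H^2(E,\mathcal O_E),\qquad(\alpha,w)\mapsto[\alpha+iw].$$
Its image contains the image of $Z_{\mathbb C}$. The quotient of $H^2(E,\mathcal O_E)$ by the latter is the $(0,2)$-part of $\operatorname{Gr}_2^W\subset\bigoplus H^2(E_a)$. Real classes surject onto this quotient, and $L$ maps to zero in it. Hence:

**(a)** $A_0$ is surjective, and its kernel contains a pair $(\alpha_0,w_0)$ with $\alpha_0-L\in Z$.

By (Q3), $H^3_E(X)\to H^3(E)\to H^3(X_\infty)$ is an exact sequence of mixed Hodge structures. The middle term has weights $\le3$. By strictness, the image of the first map equals the image of $W_3H^3_E(X)$.

The space $W_3H^3_E(X)$ is generated by the groups $H^3_{E_a}(X)\cong H^1(E_a)(-1)$. This is dual to the injectivity of $\operatorname{Gr}^W_{2m-1}H^{2m-1}(E)\to\bigoplus H^{2m-1}(E_a)$. Hence:

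**(b)** The kernel of $H^3(X,\mathbb R)\to H^3(X_t,\mathbb R)$ is spanned by the Gysin images of the $H^1(E_a,\mathbb R)$.

**Step 2: logarithmic corrections.** Choose tubular neighbourhoods $U_a$ of the $E_a$, and Hermitian norms $|s_a|$ of their defining sections. Choose functions $\ell_a\ge0$, smooth off $E_a$, compactly supported in $U_a$, and equal to $-\log|s_a|$ near $E_a$. Then
$$\sum\ell_a=y+h$$
with $h$ smooth on $X$. The form $c_a=dd^c\ell_a$ extends smoothly across $E_a$. By the Poincaré–Lelong formula, it represents $2\pi$ times the Thom class of $E_a$.

Represent the classes in $H^2(X,\mathbb R)$ by closed forms, chosen linearly. For $w\in Z$, write $w|_{U_a}=d\eta_a$, and put
$$\mu=\sum c_a\wedge\eta_a-d^ch\wedge w .$$
This smooth form on $X$ is closed, because $\sum c_a=dd^ch$. Off $E$,
$$d\Big(\sum d^c\ell_a\wedge\eta_a\Big)=\mu-d^cy\wedge w. \tag{4}$$
The form $d^cy$ restricts to zero on $X_t$, so $\mu$ is exact on $X_t$. By (b), we can change the $\eta_a$ by closed forms so that $\mu=d\nu$ for a smooth real form $\nu$ on $X$. Make these choices on a basis of $Z$ and extend them linearly.

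Define
$$\begin{aligned}\xi(w)&=\sum d^c\ell_a\wedge\eta_a-\nu-d\Big(\sum\ell_a\eta_a^c\Big)\\&=\sum\big(d^c\ell_a\wedge\eta_a-d\ell_a\wedge\eta_a^c\big)-\sum\ell_a\,d\eta_a^c-\nu .\end{aligned}\tag{5}$$
By (4), this real form is closed on every $X_t$ with $t\neq0$. The first sum in the second line has type $(1,1)$, and $(d\eta_a^c)^{0,2}=iw^{0,2}$. Therefore
$$\xi(w)^{0,2}=-iy\,w^{0,2}-\beta(w),\qquad\beta(w):=\nu^{0,2}+ih\,w^{0,2}. \tag{6}$$
The form $\beta(w)$ is smooth on $X$. It is $\bar\partial$-closed, since $\bar\partial\nu^{0,2}=\mu^{0,3}=-i\bar\partial h\wedge w^{0,2}$.

**Step 3: removing the $(0,2)$-part.** Let $R=(R^2f_*\mathcal O_X)_0$. The map $R/tR\to H^2(E,\mathcal O_E)$ is injective, and it is surjective by (a). Choose $\bar\partial$-closed $(0,2)$-forms $e_j$ near $E$ lifting a basis of $H^2(E,\mathcal O_E)$. By Nakayama's lemma they generate $R$.

After shrinking $\Delta$, we can therefore write
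$$(\alpha+iw)^{0,2}=\sum A_j(t;\alpha,w)e_j+\bar\partial u(\alpha,w),\qquad \beta(w)=\sum A'_j(t;w)e_j+\bar\partial u'(w).$$
The coefficients are holomorphic in $t$, and $u,u'$ are smooth $(0,1)$-forms on $X$. Everything is real-linear in $(\alpha,w)$.

As $t\to0$, the real-linear map $A(t)+A'(t)/y$ converges to the surjection $A_0$. Its kernel therefore contains pairs $(\alpha_t,w_t)$ converging to $(\alpha_0,w_0)$. Put $u_t=u(\alpha_t,w_t)+u'(w_t)/y$. By (6),
$$\omega_t=\big(\alpha_t-\xi(w_t)/y-d(u_t+\bar u_t)\big)\big|_{X_t}$$
is a closed real $(1,1)$-form on $X_t$. Here and below, $y$ is constant on $X_t$.

**Step 4: positivity.** Put $u_0=u(\alpha_0,w_0)$, and define on $U_a$
$$\sigma_a=\alpha_0+d\eta_a^c(w_0)-d(u_0+\bar u_0).$$
Its $(0,2)$-part is $\sum A_j(t;\alpha_0,w_0)e_j$, which vanishes at every point of $E_a$. Its restriction to $E_a$ represents the Kähler class $L|_{E_a}$.

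By the $\partial\bar\partial$-lemma on $E_a$, there is a smooth real function $\varphi_a$ on $U_a$ such that $\sigma_a+dd^c\varphi_a$ is positive on $TE_a$. Add a large multiple of $|s_a|^2$ to $\varphi_a$. Then this form is positive on all of $TX|_{E_a}$.

Fix a Hermitian metric on $X$, and put $\rho_a=\ell_a/y$. On $X_t$ we have $\rho_a\ge0$ and $\sum\rho_a=1+O(1/y)$. Moreover $\rho_a=O(1/y)$ outside any fixed neighbourhood of $E_a$. So there is $c>0$ such that, for small $t$ and all $\zeta\in TX_t$,
$$\sum\rho_a\,(\sigma_a+dd^c\varphi_a)(\zeta,J\zeta)\ge2c|\zeta|^2. \tag{7}$$

Let $\omega_t'=\omega_t+y^{-1}dd^c\sum\ell_a\varphi_a$. By (5), it differs from the form in (7) by two kinds of terms. The first kind tends uniformly to zero. The second kind consists of $y^{-1}d\ell_a$ or $y^{-1}d^c\ell_a$ wedged with bounded $1$-forms. Thus, for small $t$,
$$\omega'_t(\zeta,J\zeta)\ge c|\zeta|^2-\frac Cy\,|\zeta|\sum|\partial\ell_a(\zeta)| .$$

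Finally, put
$$\omega_t''=\omega_t'+y^{-3/2}\,dd^c\sum\ell_a^2 .$$
We have $dd^c\ell_a^2=2\,d\ell_a\wedge d^c\ell_a+2\ell_ac_a$ and $\ell_a=O(y)$. So the new term contributes at least
$$y^{-3/2}\sum|\partial\ell_a(\zeta)|^2-C'y^{-1/2}|\zeta|^2 .$$
Since
$$\frac Cy|\zeta|\,|\partial\ell_a(\zeta)|\le y^{-3/2}|\partial\ell_a(\zeta)|^2+\frac{C^2}{4}\,y^{-1/2}|\zeta|^2,$$
we obtain $\omega_t''(\zeta,J\zeta)\ge(c-O(y^{-1/2}))|\zeta|^2$. Hence $\omega_t''$ is a Kähler form for small $t\neq0$. ∎

### Proof of Corollary B′

A Kähler metric on a reduced space is given by local smooth strictly plurisubharmonic potentials whose differences are real parts of holomorphic functions. It therefore has a class $\kappa\in H^2(X_0,\mathbb R)$.

After shrinking $\Delta$, resolution and semistable reduction [KKMS] give a semistable family $Y$ over a finite cover of $\Delta$, with the same smooth fibres. They also give a projective morphism $\pi:Y\to X$. Let $\mathcal L$ be $\pi$-ample. For large $M$, the class $M\pi^*\kappa+c_1(\mathcal L)$ is Kähler on every component of $Y_0$. Apply Theorem B. ∎

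## 5. Proof of Theorem C

The construction combines a variant of Kodaira's degeneration of Hopf surfaces with a Tate curve. A free involution then removes the invariant classes that do not extend. Cohomology has rational coefficients.

### Construction

Let $C$ be an elliptic curve. Translation by a point of order two gives a free involution $\sigma$ of $C\times\mathbb P^1$. Let $M$ be the blow-up of one orbit, with exceptional curves $F_1,F_2$. Put $\mathcal L=\mathcal O(F_1-F_2)$ and $c=c_1(\mathcal L)$. Writing $H^+$ for the $\sigma$-invariant cohomology, we have
$$H^*(M)=H^+\oplus\mathbb Qc,\qquad\sigma^*c=-c,\qquad c^2\ne0,\qquad c\cdot H^{p,+}=0\quad(p\geq1).$$
Let $\mathcal L^\times$ be the $\mathbb C^*$-bundle of $\mathcal L$. Since $\sigma^*\mathcal L=\mathcal L^{-1}$, the involution lifts to $\mathcal L^\times$. In the natural meromorphic trivialization, the lift is $(x,z)\mapsto(\sigma x,z^{-1})$.

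Triangulate $\mathbb R^2$ by the lines on which $v_1$, $v_2$ or $v_1-v_2$ is an integer. Mumford's construction [Mu], with period lattice $(4\mathbb Z)^2$, gives a projective semistable degeneration $\mathcal A\to\Delta$. Its smooth fibres are $T_t\times T_t$, where $T_t=\mathbb C^*/t^{4\mathbb Z}$, with coordinates $z_1,z_2$. The components of $\mathcal A_0$ are smooth projective toric surfaces indexed by $v\in(\mathbb Z/4)^2$. The group $(\mathbb C^*)^2\rtimes\{\pm1\}$ acts on $\mathcal A$ over $\Delta$.

Using the first factor $\mathbb C^*$, put
$$\tilde X=\mathcal L^\times\times_{\mathbb C^*}\mathcal A,\qquad X=\tilde X/\sigma,$$
where $\sigma$ acts on $\mathcal A$ by $-1$. The action is free, because it is free on $M$.

The involution sends the component indexed by $v$ to the one indexed by $-v$. These two components are equal or disjoint, since no edge vector is congruent to $2v$ modulo $4$. So $X\to\Delta$ is semistable. Its components are toric surface bundles over $M$, or free quotients of such bundles, and hence are projective. Also,
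$$\tilde X_t=P_t\times T_t,\qquad P_t=\mathcal L^\times/t^{4\mathbb Z}.$$

### All invariant classes extend

Let $\Lambda=H^*(T_t^2)=\Lambda(a_1,b_1,a_2,b_2)$. Here $a_i,b_i$ come from the $i$-th factor, $a_i$ is proportional to $d\log|z_i|$, and $N$ is the derivation with $Nb_i=a_i$ and $Na_i=0$. Let $\Lambda_0=\Lambda(a_1,a_2,b_2)$.

As a smooth bundle over $M$, $\tilde X_t$ is the product of the circle bundle of $\mathcal L$ with a $3$-torus. Its Leray spectral sequence therefore has $d_2=c\,\partial/\partial b_1$, up to a nonzero scalar, and degenerates at $E_3$. The $\sigma$-invariant part of $E_2$ is
$$(H^+\otimes\Lambda^{\rm ev})\oplus(c\otimes\Lambda^{\rm odd}).$$
Both the kernel and the image of $\partial/\partial b_1$ equal $\Lambda_0$. Hence
$$(E_\infty^{p,*})^\sigma=\begin{cases}\Lambda_0^{\rm ev},&p=0,\\ H^{p,+}\otimes\Lambda^{\rm ev},&1\le p\le3,\\ H^4(M)\otimes(\Lambda^{\rm ev}/\Lambda_0^{\rm ev}),&p=4.\end{cases}$$

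We claim that every element of these spaces killed by $N$ is the leading term of a class extending to $\tilde X$.

For $p=0$, we have $N(a_1b_2)=a_1a_2$, so the kernel of $N$ is spanned by $1$, $a_1a_2$ and $a_2b_2$. The classes $a_i$ extend, because they come from the $(4\mathbb Z)^2$-covering in Mumford's construction. The class $a_2b_2$ extends, because it is a multiple of the class of the divisor $\{z_2=1\}$.

For $p\ge1$, the kernel of $N$ is the image of $H^{p,+}\otimes\ker(N|\Lambda^{\rm ev})$. This is clear for $p\le3$. For $p=4$, we have $N(b_1b_2)\equiv-a_2b_1\not\equiv0$ modulo $\Lambda_0$. So the kernel is spanned by the images of the $N$-invariant elements
$$a_1b_1,\qquad a_1b_2+a_2b_1,\qquad a_1b_1a_2b_2 .$$

For $p\geq1$, the space $H^{p,+}$ is spanned by the classes of compact oriented submanifolds $\Sigma\subset M$ on which $\mathcal L$ is topologically trivial. For classes from $C\times\mathbb P^1$, take product submanifolds avoiding the blown-up points. For $F_1+F_2$, take a connected sum of $F_1$ and $F_2$, on which $\mathcal L$ has degree zero.

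Over such a $\Sigma$ we have $\tilde X|_\Sigma\cong\Sigma\times\mathcal A$, compatibly with the maps to $\Delta$. An invariant class $\beta\in\Lambda$ extends to the projective family $\mathcal A$, by (Q3). Pull this extension back to $\Sigma\times\mathcal A$ and take its Gysin image in $H^*(\tilde X)$. The restriction of the resulting class to $\tilde X_t$ has leading term $[\Sigma]\otimes\beta$. This proves the claim.

Now take a class on $\tilde X_t$ invariant under both $\sigma$ and the monodromy. Subtract an extendable class with the same leading term, averaged over $\sigma$, and repeat along the Leray filtration. This produces a $\sigma$-invariant extension to $\tilde X$, which descends to $X$. Thus (C$_d$) holds for every $d$.

### The $\partial\bar\partial$-lemma fails

Choose a Hermitian norm on $\mathcal L$ such that $\rho=\log\|\cdot\|$ satisfies $\sigma^*\rho=-\rho$ on $\mathcal L^\times$. The form $d^c\rho$ descends to $P_t$. Its differential is the pull-back of a $(1,1)$-form $\kappa$ on $M$ representing a nonzero multiple of $c$.

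The form $d^c\rho\wedge dz_2/z_2$ is $\sigma$-invariant. So $\kappa\wedge dz_2/z_2$ is a $d$-exact $(2,1)$-form on $X_t$.

Suppose it were $\partial\bar\partial$-exact. Pull back to $P_t\times T_t$, wedge with $d\bar z_2/\bar z_2$, and integrate over $T_t$. This gives $\kappa=\partial\bar\partial g$ for a function $g$ on $P_t$. The compact group $\mathbb C^*/t^{4\mathbb Z}$ acts holomorphically on $P_t$ with quotient $M$. Averaging $g$ over this group shows that $\kappa$ is exact on $M$, contradicting $c\ne0$. So $X_t$ is not a $\partial\bar\partial$-manifold.

Finally, by (Q1) and (Q2), for small $t\ne0$ some $H^d(X_t)$ is not pure. The degeneration $X\times C^4$ of eightfolds has projective components and satisfies every (C$_d$), by the Künneth formula. Its middle cohomology contains $H^d(X_t)\otimes H^{8-d}(C^4)$ as a real filtered direct summand. The second factor is a nonzero pure Hodge structure, so this summand is not pure. ∎
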